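\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G_V}
\newcommand{\KK}{\mathbb K_V}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathfrak M}
\newcommand{\Gw}{\Omega}
\newcommand{\LP}{L^1(\Omega;\Phi)}
\newcommand{\Lloc}{L^1_{\rm loc}(\Omega)}
\newcommand{\lmu}{\underline{\mu}}
\newcommand{\umu}{\overline{\mu}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Reduction of signed measure data]{Reduction of signed measure data for semilinear Schr\"odinger equations in arbitrary domains}
\author{Claude}
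\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $-L_Vu+f(x,u)=\tau$ with boundary trace $\nu$. Here $L_V=\Delta+V$ is a subcritical operator with locally bounded potential in an arbitrary domain, and $\tau$, $\nu$ are signed measures on the domain and on its Martin boundary. Bhakta, Marcus and Nguyen asked whether solvable data lying between a negative and a positive couple of measures must lie between the corresponding reduced couples. We show that this is so under the sign condition on $f$. For non-decreasing $f$ we prove that the whole sequence of solutions of the truncated problems converges, and we identify the data of its limit. The description of the limit data and of the solvable data remains valid under a weak form of monotonicity. In the class $f=a(x)g(t)$ this condition on $g$ is shown to be necessary as well as sufficient for the description of the solvable data.
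\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gw$ be a domain in $\R^N$, $N\ge2$, which need not be smooth or bounded, and put $L_V:=\Delta+V$. Our standing assumption on the potential is subcriticality:
\begin{equation}\label{A}\tag{A}
V\in L^\infty_{\rm loc}(\Gw)\text{ and $-L_V$ has a positive minimal Green function $G_V$.}
\end{equation}
Let $K_V$ be the Martin kernel, normalized at a fixed point, and $\partial_V\Gw$ the minimal Martin boundary. The integral operators with kernels $G_V$ and $K_V$ are denoted by $\GG$ and $\KK$. We fix $0\le\zeta_0\in C_c^\infty(\Gw)$, $\zeta_0\not\equiv0$, and use the weight $\Phi:=\GG[\zeta_0]$.

\medskip
\noindent\textit{Notation.} $\M$ is the space of couples $\mu=(\tau,\nu)$, where $\tau$ is a signed Radon measure in $\Gw$ with $\int\Phi\,d|\tau|<\infty$ and $\nu$ is a finite signed Borel measure on $\partial_V\Gw$. This space does not depend on $\zeta_0$. A couple is regarded as one measure on $\Gw\cup\partial_V\Gw$, which gives a meaning to $\mu\le\lambda$, $\mu_\pm$, $|\mu|$, $\mu\wedge\lambda$ and $\mu\vee\lambda$. Set
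\[
\PP[\mu]:=\GG[\tau]+\KK[\nu],\qquad \|\mu\|:=\int_\Gw\zeta_0\,\PP[|\mu|]\,dx .
\]
By Harnack's inequality this norm is equivalent to $\int\Phi\,d|\tau|+|\nu|(\partial_V\Gw)$. A function $\psi\in\LP$ is identified with the couple $(\psi\,dx,0)$. Finally, $\delta(x):=\operatorname{dist}(x,\partial\Gw)$.

\medskip
The subject of this paper is the problem
\begin{equation}\label{bvp}
-L_Vu+f(u)=\tau\quad\text{in }\Gw,\qquad \operatorname{tr}_Vu=\nu\quad\text{on }\partial_V\Gw,
\end{equation}
where $f(u)$ stands for $f(x,u(x))$. The function $f$ is a Carath\'eodory function (measurable in $x$, continuous in $t$) such that
\begin{equation}\label{F}\tag{F}
t\,f(x,t)\ge0,\qquad \sup_{|t|\le k}|f(\cdot,t)|\in\Lloc\quad\forall k>0.
\end{equation}

\begin{definition}
Let $\mu=(\tau,\nu)\in\M$.

(i) A function $u\in\Lloc$ is a solution of \eqref{bvp}, or a \emph{solution for} $(f,\mu)$, if $f(u)\in\LP$ and
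\[
u+\GG[f(u)]=\PP[\mu]\quad\text{a.e. in }\Gw.
\]
The couple $\mu$ is \emph{good} if such a function exists.

(ii) A \emph{subsolution} for $(f,\mu)$ is a solution for $(f,\lambda)$ with some $\lambda\le\mu$.
\end{definition}

Not every couple is good. Brezis, Marcus and Ponce \cite{BMP} introduced reduced measures in order to describe what survives of the data when $f$ is truncated and the truncation is then removed. They treated $V=0$, $\nu=0$ and non-decreasing $f$, including signed $\tau$ \cite[Theorem 4.15]{BMP}. Boundary data were added by Brezis and Ponce \cite{BP}, for $f$ vanishing on $(-\infty,0]$.

For $\nu=0$, Ponce \cite{Po} and, for Dirichlet operators, Klimsiak \cite{K1} replaced monotonicity by the sign condition together with an \emph{integrability condition} (see also \cite{MoP}). This condition requires $f(v)$ to be integrable whenever $v$ lies between two functions with that property. In this framework \cite{K1} shows that reducing the positive and negative parts separately gives a continuous metric projection onto the good measures.

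Our starting point is the work of Bhakta, Marcus and Nguyen \cite{BMN}. There $\Gw$ is bounded and of class $C^2$, $|V|\le C\delta^{-2}$, the ground state satisfies a decay condition along normals, and $f=f(t)$ is non-decreasing. In that setting $\partial_V\Gw=\partial\Gw$, and the notions above agree with those defined through the $L_V$ boundary trace (see \cite[Sections 1 and 2]{BMN} and \cite{Ma}). A reduced couple $\mu^\#$ is associated in \cite{BMN} with every positive and every negative couple $\mu$. For signed data such that
\begin{equation}\label{int}
\lmu\le\mu\le\umu,\qquad \lmu\le0\le\umu,
\end{equation}
it is proved that the data of every limit point of the truncation scheme lie between $\lmu^\#$ and $\umu^\#$, and that
\begin{equation}\label{gint}
\lmu^\#\le\mu\le\umu^\#
\end{equation}
is sufficient for $\mu$ to be good \cite[Theorems 1.4 and 4.1]{BMN}. The limit points are not identified, nor shown to coincide. Whether \eqref{gint} is also \emph{necessary} is posed as an open question, and answered when $f=0$ on $(-\infty,0]$.

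The first theorem answers this question, with no monotonicity or integrability condition.

\begin{theorem}\label{T1}
Assume \eqref{F}. For every $\mu\ge0$ there is a largest subsolution for $(f,\mu)$. It is a solution for $(f,\mu^\#)$, where $0\le\mu^\#\le\mu$, and $\mu^\#$ is the largest of all good couples, signed or not, below $\mu$. Symmetrically, for every $\mu\le0$ there is a smallest good couple $\mu^\#$ above $\mu$, and $\mu^\#\le0$.

In particular, every good couple satisfying \eqref{int} satisfies \eqref{gint}.
\end{theorem}

For an arbitrary $\mu\in\M$ we now define
\[
\mu^\#:=(\mu_+)^\#+(-\mu_-)^\#.
\]
The main result uses the following substitute for monotonicity: for every $\theta\in(0,1)$ there are $C_\theta>0$ and $0\le b_\theta\in\LP$ such that
\begin{equation}\label{Q}\tag{Q}
|f(x,\kappa t)|\le C_\theta|f(x,t)|+b_\theta(x)\qquad\forall t\in\R,\ 0\le\kappa\le\theta .
\end{equation}
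This holds if $f$ is non-decreasing in $t$. When $f=f(t)$, $V=0$ and $\Gw$ is bounded, the integrability condition amounts to \eqref{Q} with $\theta=1$, which is strictly stronger. For instance, $f(t)=t\exp(|t|+|t|^{1/2}\sin t)$ satisfies \eqref{Q} with $C_\theta=e^{1/(1-\theta)}$ and $b_\theta=0$, but it satisfies no such inequality for $\theta=1$.

A sequence $\{f_n\}$ of functions satisfying \eqref{F} is called \emph{admissible} if $f_n(x,\cdot)\to f(x,\cdot)$ locally uniformly for a.e.\ $x$, and for every $\theta\in(0,1)$ there are $C_\theta,b_\theta$ as above such that, for all large $n$,
\begin{equation}\label{adm}
|f_n(x,\kappa t)|\le C_\theta|f(x,t)|+b_\theta(x)\qquad\forall t\in\R,\ 0\le\kappa\le\theta .
\end{equation}
The sequences used in \cite{BMN} are admissible, by Dini's lemma. Under \eqref{Q} so are the truncations
\[
T_nf:=\max\{-nb_0,\min\{f,nb_0\}\},\qquad 0<b_0\in\LP\text{ fixed},
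\]
for which the problem is always solvable.

\begin{theorem}\label{T2}
Assume \eqref{F} and \eqref{Q}, and let $\mu=(\tau,\nu)\in\M$.

(a) Let $\{f_n\}$ be admissible, let $\|\mu_n-\mu\|\to0$, and let $u_n$ be any solution for $(f_n,\mu_n)$. Then $\{u_n\}$ is precompact in $\Lloc$ and every limit point $u$ is a solution for $(f,\mu^\#)$. Along a subsequence converging to $u$,
\begin{equation}\label{defect}
\int_\Gw|f_n(u_n)-f(u)|\,\Phi\,dx\to\|\mu-\mu^\#\|.
\end{equation}
If $f$ is non-decreasing in $t$, the whole sequence converges.

(b) Whenever \eqref{int} holds,
\begin{equation}\label{med}
\mu^\#=\lmu^\#\vee(\mu\wedge\umu^\#),
\end{equation}
and $\mu$ is good if and only if it satisfies \eqref{gint}.

(c) $\mu^\#$ is the unique good couple nearest to $\mu$. Moreover $|\mu^\#-\lambda^\#|\le|\mu-\lambda|$ for every $\lambda\in\M$.

(d) $(\tau,\nu)^\#=(\tau,0)^\#+(0,\nu)^\#$. The couple $(\tau,\nu)$ is good if and only if $(\tau_+,0)$, $(-\tau_-,0)$, $(0,\nu_+)$ and $(0,-\nu_-)$ are all good.
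\end{theorem}

For good data, \eqref{defect} gives strong convergence of the nonlinear terms. Thus the additional condition on the ground state in \cite[Propositions 4.3 and A.1]{BMN} is not needed either.

It is natural to ask whether \eqref{Q} can be dropped, as in Theorem \ref{T1}. By Theorem \ref{T2}(b), a couple lying between two good couples is good; in other words, a subsolution and a supersolution yield a solution. This property turns out to characterize \eqref{Q}.

\begin{theorem}\label{T3}
Let $\Gw$ be the unit ball and let $g\in C(\R)$, $tg(t)\ge0$. The following are equivalent.

(i) For every $\theta\in(0,1)$ there is $C_\theta$ such that $|g(\kappa t)|\le C_\theta|g(t)|$ for all $t\in\R$ and $0\le\kappa\le\theta$.

(ii) For every $V$ satisfying \eqref{A} and every $0\le a\in L^\infty_{\rm loc}(\Gw)$, each couple lying between two good couples for $f=a(x)g(t)$ is good.

If (i) fails, then (ii) fails for a smooth radial $V$ with $|V|\le\frac18\delta^{-2}$. If in addition $g$ is non-decreasing near $0$, then (ii) fails for $V=0$.
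\end{theorem}

The weight $a$ is essential to our proof of necessity. We do not determine the exact class of functions $g$ for the single weight $a\equiv1$.

The proofs of Theorems \ref{T1} and \ref{T2} use no boundary estimates of $G_V$ or $K_V$. They rest on the Riesz--Martin representation, Kato's inequality \cite{BPK} and the inverse maximum principle \cite{DP}. The use of this principle to locate the data of a limit goes back to \cite{BMP}; see also \cite{BMN,K2}. Condition \eqref{Q} enters through the comparison function of Lemma \ref{key}. Theorem \ref{T3} depends on a construction in which an arbitrarily small negative source forces a solution down on a large set.

Section 2 contains the comparison and compactness results. Theorem \ref{T1} is proved in Section 3. Section 4 gives the proof of Theorem \ref{T2}, and shows that for superlinear $f$ the description of good couples requires positivity of $-L_V$ only near the boundary. Theorem \ref{T3} is proved in Section 5, with the help of a lemma from the Appendix.

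\section{Some results on comparison and compactness}

\subsection{Linear theory}

We use the following classical facts; see \cite{An} and \cite[Section 1]{Mu}. By the Riesz and Martin theorems, $\PP$ is a bijection from the positive cone of $\M$ onto the cone of non-negative $L_V$ superharmonic functions, and $-L_V\PP[(\tau,\nu)]=\tau$. In particular $\PP$ is injective on $\M$, so a solution determines its data. The superharmonic cone is stable under minima and under limits in $\Lloc$.

The map $\PP:\M\to\Lloc$ is bounded. If $\{\mu_n\}$ is bounded, then $\Delta\PP[\mu_n]$ is locally bounded in the space of measures. Hence
\begin{equation}\label{cpt}
\PP\text{ maps bounded subsets of $\M$ to precompact subsets of }\Lloc.
\end{equation}

Write $\tau=\tau_d+\tau_c$, where $\tau_d$ vanishes on sets of zero $H^1$ capacity and $\tau_c$ is concentrated on such a set. For $\mu=(\tau,\nu)$ put
\[
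\mu_d:=(\tau_d,0),\qquad \mu_s:=(\tau_c,\nu).
\]
Both maps are linear and commute with the lattice operations.

If $v\in\Lloc$ and $\Delta v$ is a Radon measure, we use the quasicontinuous representative of $v$, which is finite quasi-everywhere. Kato's inequality \cite{BPK} and the inverse maximum principle \cite{DP} state that
\begin{gather}
-\Delta v_+\le\chi_{[v\ge0]}(-\Delta v)_d+\big((-\Delta v)_c\big)_+,\label{kato}\\
v\ge0\ \Longrightarrow\ (-\Delta v)_c\ge0.\label{imp}
\end{gather}
The next two lemmas are versions of these facts which include the boundary.

\begin{lemma}\label{inv}
If $\PP[\lambda]\le\PP[\mu]$ a.e., then $\lambda_s\le\mu_s$.
\end{lemma}

\begin{proof}
We may assume $\lambda=0$. Let $\mu=(\tau,\nu)$ and $v=\PP[\mu]\ge0$. Since $-\Delta v=\tau+Vv$, \eqref{imp} gives $\tau_c\ge0$. The function $\PP[(\tau_+,\nu)]\ge v$ is non-negative and $L_V$ superharmonic, so it is the image of a positive couple. By injectivity, $\nu\ge0$.
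\end{proof}

\begin{lemma}\label{Kato}
Let $u=\PP[\mu]-\GG[\psi]$ with $\mu\in\M$ and $\psi\in\LP$. Then
\[
u_++\GG[\psi\chi_{[u>0]}]=\PP[\mu']\quad\text{for some }\mu'\in\M,\ \mu'\le\mu_+.
\]
In particular, if $\mu\le0$ and $\psi\ge0$ a.e.\ on $[u>0]$, then $u\le0$.
\end{lemma}

\begin{proof}
Let $\mu=(\tau,\nu)$, $w_1=\PP[\mu_++\psi_-]$ and $w_2=\PP[\mu_-+\psi_+]$. Then $u_+=w_1-\min(w_1,w_2)$ belongs to $\PP[\M]$. So the stated identity defines a couple $\mu'=(\tau',\nu')$. As $u_+\le w_1$, Lemma \ref{inv} gives $\nu'\le\nu_+$. By \eqref{kato}, for $\eps>0$,
\[
-\Delta(u-\eps)_+\le\tau_++(Vu-\psi)\chi_{[u\ge\eps]}.
\]
Letting $\eps\to0$ we obtain $\tau'=-L_Vu_++\psi\chi_{[u>0]}\le\tau_+$.
\end{proof}

\subsection{Solutions and their limits}

Let $f$ satisfy \eqref{F} and let $u$ be a solution for $(f,\mu)$. Lemma \ref{Kato}, applied to $\pm u$, yields
\begin{equation}\label{apriori}
u_\pm+\GG[f(u)_\pm]\le\PP[\mu_\pm],\qquad\text{hence}\quad \int_\Gw|f(u)|\Phi\,dx\le\|\mu\|.
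\end{equation}
Applied to the difference of two solutions, the lemma gives uniqueness when $f$ is non-decreasing in $t$.

\begin{lemma}\label{bdd}
Let $\bar f$ be any Carath\'eodory function with $|\bar f(x,t)|\le b(x)$, $b\in\LP$, and let $\mu\in\M$. Then there is a solution for $(\bar f,\mu)$. If $v$ is a subsolution for $(\bar f,\mu)$, there is a solution $u\ge v$.
\end{lemma}

\begin{proof}
The map $\psi\mapsto\bar f(\PP[\mu-\psi])$ sends the closed convex set $\{|\psi|\le b\}\subset\LP$ into itself. By \eqref{cpt} and dominated convergence it is continuous and has precompact range. Schauder's theorem gives a solution.

For the second assertion let $u$ be a solution with $\bar f(x,t)$ replaced by $\bar f(x,\max\{t,v(x)\})$. If $\lambda\le\mu$ is the data of $v$, then
\[
v-u=\PP[\lambda-\mu]-\GG[\bar f(v)-\bar f(u\vee v)].
\]
The last density vanishes on $[v>u]$. By Lemma \ref{Kato}, $v\le u$, and so $u$ is a solution for $(\bar f,\mu)$.
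\end{proof}

\begin{proposition}\label{limit}
Let $f_n$ and $f$ satisfy \eqref{F}. Suppose that $f_n(x,\cdot)\to f(x,\cdot)$ locally uniformly for a.e.\ $x$ and that
\begin{equation}\label{locdom}
\sup_n\sup_{|t|\le k}|f_n(\cdot,t)|\in\Lloc\quad\forall k>0.
\end{equation}
Let $\|\mu_n-\mu\|\to0$ and let $u_n$ be a solution for $(f_n,\mu_n)$. Then $\{u_n\}$ is precompact in $\Lloc$. If $u_n\to u$ in $\Lloc$, then $u$ is a solution for $(f,\tilde\mu)$, where
\begin{equation}\label{tilde}
\tilde\mu_d=\mu_d,\qquad -\mu_-\le\tilde\mu\le\mu_+,
\end{equation}
and $\int|f_n(u_n)-f(u)|\Phi\,dx\to\|\mu-\tilde\mu\|$.
\end{proposition}

\begin{proof}
Precompactness follows from \eqref{apriori} and \eqref{cpt}. Since a solution determines its data, it suffices to prove the other assertions for a further subsequence of any given subsequence. So we assume that $u_n\to u$ a.e.\ and $\sum\|\mu_n-\mu\|<\infty$. By \eqref{apriori},
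\[
|u_n|\le w:=\PP\Big[|\mu|+\sum_j|\mu_j-\mu|\Big]
\]
a.e., hence quasi-everywhere. Put $e_n:=f_n(u_n)-f(u)$. Then $e_n\to0$ a.e., and $f(u)\in\LP$ by Fatou's lemma. By \eqref{cpt} we may also assume that
\[
\GG[(e_n)_+]\to\PP[\gamma^1],\qquad \GG[(e_n)_-]\to\PP[\gamma^2]\quad\text{in }\Lloc,
\]
with $\gamma^1,\gamma^2\ge0$. Passing to the limit in the equation for $u_n$, we see that $u$ is a solution for $(f,\tilde\mu)$, where $\tilde\mu=\mu-\gamma^1+\gamma^2$.

By \eqref{apriori}, $\PP[\gamma^1]\le\PP[\mu_+]+\GG[|f(u)|]$, and similarly for $\gamma^2$. Hence Lemma \ref{inv} gives
\begin{equation}\label{gam}
\gamma^1_s\le(\mu_+)_s,\qquad\gamma^2_s\le(\mu_-)_s.
\end{equation}

We claim that $\gamma^1_d=\gamma^2_d=0$. Write $\mu_n=(\tau_n,\nu_n)$, $\mu=(\tau,\nu)$, and let $0\le\zeta\in C_c^\infty(\Gw)$, $k>0$. Apply \eqref{kato} to $u_n-k$ and to $-u_n-k$, add, and test with $\zeta$. In view of the sign condition,
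\begin{align*}
\int_{[|u_n|\ge k]}|f_n(u_n)|\zeta\,dx\le{}&\int_{[w\ge k]}w\,(|\Delta\zeta|+|V|\zeta)\,dx+\int_{[w\ge k]}\zeta\,d|\tau_d|\\
&+\int_\Gw\zeta\,d|\tau_c|+\int_\Gw\zeta\,d|\tau_n-\tau|.
\end{align*}
The first two terms on the right tend to zero as $k\to\infty$, because $w$ is finite quasi-everywhere. So does $\int_{[w\ge k]}|f(u)|\zeta\,dx$. For fixed $k$, \eqref{locdom} and dominated convergence give $\int_{[|u_n|<k]}|e_n|\zeta\,dx\to0$. Therefore
\[
\limsup_{n\to\infty}\int_\Gw|e_n|\zeta\,dx\le\int_\Gw\zeta\,d|\tau_c|.
\]
Now $|e_n|$ converges in the sense of distributions to the interior component of $\gamma^1+\gamma^2$. That component is thus at most $|\tau_c|$, which proves the claim.

The claim and \eqref{gam} imply \eqref{tilde}, and show that $\gamma^1$ and $\gamma^2$ are mutually singular. Consequently
\[
\|\mu-\tilde\mu\|=\|\gamma^1+\gamma^2\|=\lim\int_\Gw\zeta_0\,\GG[|e_n|]\,dx=\lim\int_\Gw|e_n|\Phi\,dx.\qedhere
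\]
\end{proof}

\begin{remark}\label{diffuse}
Take $f_n=T_nf$ and $\mu_n=\mu$. Lemma \ref{bdd} and \eqref{tilde} show that, under \eqref{F} alone, every couple with $\mu_s=0$ is good.
\end{remark}

\section{Reduction of couples of positive measures}

In this section only \eqref{F} is assumed.

\begin{lemma}\label{max}
If $v_1,v_2$ are subsolutions for $(f,\mu)$, then so is $v_1\vee v_2$.
\end{lemma}

\begin{proof}
Let $\lambda_i\le\mu$ be the data of $v_i$. By Lemma \ref{Kato},
\[
(v_1-v_2)_++\GG[(f(v_1)-f(v_2))\chi_{[v_1>v_2]}]=\PP[\mu'],\qquad\mu'\le(\lambda_1-\lambda_2)_+.
\]
Adding the equation for $v_2$, we find that $v_1\vee v_2$ is a solution with data $\lambda_2+\mu'\le\lambda_1\vee\lambda_2\le\mu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Let $\mu\ge0$. The family of subsolutions contains $0$, is stable under maxima, and is bounded above by $\PP[\mu]$, by \eqref{apriori}. Its essential supremum $v$ is therefore the limit of an increasing sequence of non-negative subsolutions $v_n$.

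Since $T_nf(v_n)\le f(v_n)$, the function $v_n$ is a subsolution for $(T_nf,\mu)$. Lemma \ref{bdd} provides a solution $u_n\ge v_n$ for $(T_nf,\mu)$. By Proposition \ref{limit}, a subsequence converges to a function $u^\#\ge v$ which is a solution for $(f,\mu^\#)$, where
\[
0\le\mu^\#\le\mu,\qquad(\mu^\#)_d=\mu_d.
\]
Thus $u^\#$ is itself a subsolution, and $u^\#=v$ is the largest one.

Let $\lambda\le\mu$ be any good couple and $z$ a solution for $(f,\lambda)$. Then $z\le u^\#$, so $\lambda_s\le(\mu^\#)_s$ by Lemma \ref{inv}. Also $\lambda_d\le\mu_d=(\mu^\#)_d$. Hence $\lambda\le\mu^\#$.

Put $\hat f(x,t):=-f(x,-t)$. Then $u$ is a solution for $(f,\mu)$ exactly when $-u$ is a solution for $(\hat f,-\mu)$. This gives the statement for negative couples. The last assertion follows by applying the two statements to $\umu$ and $\lmu$.
\end{proof}

\section{Signed measures}

Throughout this section $f$ satisfies \eqref{F} and \eqref{Q}. An admissible sequence satisfies \eqref{locdom} once finitely many terms are discarded: take $\theta=\frac12$ and $t=\pm2k$ in \eqref{adm}. So Proposition \ref{limit} applies. The following lemma bounds the part of the data that can be lost in the limit.

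\begin{lemma}\label{key}
Let $f_n,\mu_n,u_n$ be as in Theorem \ref{T2}(a). Suppose that $u_n\to u$ in $\Lloc$ and let $\tilde\mu$ be the data of $u$. Then $\tilde\mu\ge\mu\wedge\lambda$ for every good $\lambda\ge0$, and $\tilde\mu\le\mu\vee\lambda$ for every good $\lambda\le0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\lambda\ge0$. Let $v$ be a solution for $(f,\lambda)$; by \eqref{apriori}, $v\ge0$. Fix $\theta\in(0,1)$. With $C_\theta,b_\theta$ as in \eqref{adm}, put $\psi:=C_\theta f(v)+b_\theta\in\LP$ and
\[
z_n:=\theta v-\GG[\psi]-\PP[(\theta\lambda-\mu_n)_+].
\]
Then $z_n\le\theta v$ and
\[
z_n-u_n=\PP[-(\theta\lambda-\mu_n)_-]-\GG[\theta f(v)+\psi-f_n(u_n)].
\]
For large $n$ we have $f_n(u_n)\le\psi$ on $[z_n>u_n]$. Indeed, at a point of this set either $u_n\le0$, so that $f_n(u_n)\le0$, or $0<u_n<\theta v$, so that \eqref{adm} applies. By Lemma \ref{Kato}, $z_n\le u_n$. In the limit,
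\[
\PP[\mu\wedge\theta\lambda]-\GG[\theta f(v)+\psi]\le u=\PP[\tilde\mu]-\GG[f(u)].
\]
By Lemma \ref{inv}, $(\mu\wedge\theta\lambda)_s\le\tilde\mu_s$. This inequality no longer involves $\psi$, so we may let $\theta\to1$ and obtain $(\mu\wedge\lambda)_s\le\tilde\mu_s$. Finally, $(\mu\wedge\lambda)_d\le\mu_d=\tilde\mu_d$ by \eqref{tilde}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
(a) By Proposition \ref{limit}, $\{u_n\}$ is precompact. Let $u$ be a limit point and $\tilde\mu$ its data, and let $\lmu,\umu$ satisfy \eqref{int}. The couple $\tilde\mu$ is good, and $\lmu\le\tilde\mu\le\umu$ by \eqref{tilde}. Theorem \ref{T1} and Lemma \ref{key} give
\[
\lmu^\#\le\tilde\mu\le\umu^\#,\qquad \mu\wedge\umu^\#\le\tilde\mu\le\mu\vee\lmu^\#.
\]
Let $m_1,m_2,m,\tilde m$ be the densities of $\lmu^\#,\umu^\#,\mu,\tilde\mu$ with respect to $\umu-\lmu$, so that $m_1\le0\le m_2$. The four inequalities force $\tilde m=m_1$ where $m<m_1$, $\tilde m=m_2$ where $m>m_2$, and $\tilde m=m$ elsewhere. That is,
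\begin{equation}\label{med2}
\tilde\mu=\lmu^\#\vee(\mu\wedge\umu^\#).
\end{equation}
For $\lmu=-\mu_-$ and $\umu=\mu_+$ this reads $\tilde\mu=\mu^\#$. Proposition \ref{limit} now gives \eqref{defect}. If $f$ is non-decreasing in $t$, the solution for $(f,\mu^\#)$ is unique, and the whole sequence converges.

(b) By Lemma \ref{bdd}, part (a) can be applied with $f_n=T_nf$ and $\mu_n=\mu$. Hence $\mu^\#$ is good and \eqref{med2} is \eqref{med}. If \eqref{gint} holds, then $\mu=\mu^\#$ is good. The converse is contained in Theorem \ref{T1}. In particular, $\mu$ is good exactly when $\mu=\mu^\#$.

(c) Use \eqref{med} for both $\mu$ and $\lambda$, with $\umu=-\lmu=|\mu|+|\lambda|$. At the level of densities, reduction is the nearest point projection of $\R$ onto $[m_1,m_2]$. This gives $|\mu^\#-\lambda^\#|\le|\mu-\lambda|$. If $\lambda$ is good, its density lies in $[m_1,m_2]$, and so
\[
|\mu-\lambda|=|\mu-\mu^\#|+|\mu^\#-\lambda|.
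\]
Since the norm is additive on positive couples, $\|\mu-\lambda\|>\|\mu-\mu^\#\|$ unless $\lambda=\mu^\#$.

(d) As $0\in[m_1,m_2]$, the same description shows that
\begin{equation}\label{local}
(\chi_E\mu)^\#=\chi_E\,\mu^\#\quad\text{for every Borel set }E\subset\Gw\cup\partial_V\Gw.
\end{equation}
Apply this to $\Gw$, to $\partial_V\Gw$, and to the sets of Hahn decompositions of $\tau$ and $\nu$.
\end{proof}

\begin{corollary}\label{cor}
(i) If $\lambda_1\le\mu\le\lambda_2$ and $\lambda_1,\lambda_2$ are good, then $\mu$ is good.

(ii) A couple $\mu$ is good if and only if $\mu_s$ is good.
\end{corollary}

\begin{proof}
For (i), apply Theorem \ref{T2}(b) to the three couples, with $\umu=-\lmu=|\lambda_1|+|\lambda_2|$. For (ii), \eqref{local} and Remark \ref{diffuse} give $\mu^\#=\mu_d+(\mu_s)^\#$.
\end{proof}

We close the section with operators that need not satisfy \eqref{A}. Let $c\ge0$ be bounded, with compact support in $\Gw$. The operators $L_{V+c}$ and $L_V$ coincide near the boundary. Accordingly, we interpret the problem $-L_{V+c}u+f(u)=\tau$, $\operatorname{tr}_Vu=\nu$, as
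\begin{equation}\label{super}
u+\GG[f(u)-cu]=\PP[\mu],\qquad u\in\Lloc,\quad f(u)\in\LP.
\end{equation}

\begin{proposition}\label{beyond}
Suppose that, for some $M$, $|f(x,t)|\ge2c(x)|t|$ whenever $|t|\ge M$. Then \eqref{super} has a solution if and only if $\mu$ is good for \eqref{bvp}.
\end{proposition}

\begin{proof}
If $u$ solves \eqref{super}, then $\mu+cu$ is good, and so is $\mu$ by Corollary \ref{cor}(ii).

Conversely, put
\[
\tilde f:=(|f|-c|t|)_+\operatorname{sign}t,\qquad R:=f-ct-\tilde f.
\]
Then $|R|\le Mc$ and $|\tilde f|\le|f|\le2|\tilde f|+Mc$. Hence $\tilde f$ satisfies \eqref{F} and \eqref{Q}. A solution $v$ for $(f,\mu)$ is a solution for $(\tilde f,\mu+\tilde f(v)-f(v))$. By Corollary \ref{cor}(ii), $\mu+\psi$ is good for $\tilde f$ for every $\psi\in\LP$.

By Lemma \ref{bdd} there is a solution $u_n$ for $(T_n\tilde f+R,\mu)$. It is a solution for $(T_n\tilde f,\mu_n)$, where $\mu_n=\mu-R(u_n)$ is bounded in $\M$. By \eqref{apriori} and \eqref{cpt}, a subsequence converges to some $u$ in $\Lloc$ and a.e. Then $\mu_n\to\mu-R(u)$ in norm. By Theorem \ref{T2}(a), $u$ is a solution for $(\tilde f,\mu-R(u))$, which is \eqref{super}.
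\end{proof}

\begin{remark}
Let $W\in L^\infty_{\rm loc}(\Gw)$ satisfy $\int|\nabla\varphi|^2\ge\int W\varphi^2$ only for test functions supported outside some compact set. Then $W=V+c$ with $V$ and $c$ as above. To see this, take smooth $\xi_1,\xi_2$ with $\xi_1^2+\xi_2^2=1$, where $\xi_1$ has compact support and equals $1$ near that set. The identity
\[
|\nabla\varphi|^2=\sum_i|\nabla(\xi_i\varphi)|^2-\varphi^2\sum_i|\nabla\xi_i|^2
\]
shows that $-L_{W-c}\ge0$ for a suitable $c$. Increasing $c$ on a ball makes the operator subcritical. For $f=f(t)$, the hypothesis of Proposition \ref{beyond} holds for every $c$ if $f(t)/t\to\infty$ as $|t|\to\infty$. For Hardy potentials and power nonlinearities, the idea of requiring positivity only near the boundary appears in \cite{MM}.
\end{remark}

\section{Necessity of the condition on the nonlinearity}

Here and in the Appendix, $\Gw$ is the unit ball and $S=\partial\Gw$. We write $|E|$ for the normalized surface measure of $E\subset S$ and $\Pi$ for the classical Poisson integral.

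\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
If (i) holds, then $ag$ satisfies \eqref{F} and \eqref{Q}, and (ii) is Corollary \ref{cor}(i).

Assume that (i) fails. After replacing $g(t)$ by $-g(-t)$ if necessary, we find $\theta\in(0,1)$ and numbers $s_k,t_k$, $k\ge1$, with
\begin{equation}\label{fail}
0<s_k\le\theta t_k,\qquad g(s_k)>2^kg(t_k).
\end{equation}
If $g$ is non-decreasing near $0$, we may take $\{t_k\}$ non-decreasing. Indeed, in that case $\inf t_k>0$. If $\{t_k\}$ is unbounded we pass to a subsequence. Otherwise it has a limit point $t>0$, and $g(t)=0$ by \eqref{fail}. Some $s=s_k$ satisfies $s<t$ and $g(s)>0$, and we use the constant sequences $s,t$ with $\theta=s/t$.

By continuity there are $\gamma_k>0$, $s_k'\in(s_k,t_k)$ and $0<\omega_k<(1-\theta)t_k/2$ such that
\begin{equation}\label{gk}
g\ge\gamma_k\ \text{ on }[s_k,s_k'],\qquad g\le2^{-k}\gamma_k\ \text{ on }[t_k-\omega_k,t_k+\omega_k].
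\end{equation}

\noindent\textbf{Step I.} We choose, inductively, numbers $h_k>0$, radii $r_k\uparrow1$ with $r_1>\frac12$, and sets $F_k\subset U_k\subset S$, with $F_k$ compact and $U_k$ open. At stage $k$ we apply Lemma \ref{barrier} with
\[
(s,s',T,\eta,r,F,U)=(s_k,s_k',2t_k,2^{-k}h_k,r_k,F_k,U_k).
\]
It provides radii $\rho_k,r_k'$ and functions $\alpha_k,\phi_k$, and we require $r_{k+1}>r_k'$. Put $\Sigma_k:=\{r_k\le|x|\le r_k'\}$.

At the same time we construct a smooth radial function $h>0$ with
\begin{equation}\label{slow}
\delta|\nabla h|+\delta^2|\Delta h|\le h/8,
\end{equation}
and a non-negative $L_V$ harmonic function $H$, where $V:=-\Delta h/h$. These objects will satisfy
\begin{equation}\label{props}
\begin{gathered}
h=h_k\ \text{ and }\ H\le2t_k\ \text{ on }\Sigma_k,\qquad h_k/2\le t_k|F_k|\le t_k|U_k|\le h_k,\\
|H(x)-t_k|\le\omega_k\quad\text{if }x\in\Sigma_k,\ x/|x|\in U_k.
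\end{gathered}
\end{equation}

\emph{First construction (any sequence $\{t_k\}$).} Take $F_k=U_k=S$, $h_k=t_k$, and $h=t_1$ for $|x|\le r_1$. Between $\Sigma_k$ and $\Sigma_{k+1}$ let $\log h$ pass smoothly from $\log t_k$ to $\log t_{k+1}$. If $r_{k+1}$ is close enough to $1$, this can be done with the first two derivatives of $\log h$ with respect to $\log\delta$ as small as we please. This gives \eqref{slow}. Put $H=h$.

\emph{Second construction ($\{t_k\}$ non-decreasing).} Take $h\equiv h_k=t_1$, so that $V=0$. We use open sets $E_k\subset S$ with $t_k|E_k|=t_1$, starting from $E_1=S$, and put $H_k:=t_k\Pi[\chi_{E_k}]\le t_k$.

Given $E_k$, choose $F_k,U_k$ with $\overline{U_k}\subset E_k$ and $|F_k|\ge|E_k|/2$. Take $r_k$ so close to $1$ that $|H_k(x)-t_k|\le\omega_k/2$ for $|x|\ge r_k$, $x/|x|\in U_k$, and apply the lemma. Next divide $E_k$, up to a null set, into finitely many open pieces of small diameter. In each piece select an open subset occupying the proportion $t_k/t_{k+1}$ of it, and let $E_{k+1}$ be the union of these subsets. If the pieces are small enough,
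\[
|H_{k+1}-H_k|\le2^{-k-1}\min\{\omega_1,\dots,\omega_k\}\quad\text{for }|x|\le r_k'.
\]
Hence $H:=\lim H_k$ is harmonic and $|H-H_k|\le\omega_k/2$ for $|x|\le r_k'$. This gives \eqref{props}.

\medskip
\noindent\textbf{Step II.} The radial solutions of $L_Vu=0$ are spanned by $h$ and $hI$, where
\[
I(\rho):=\int_\rho^1h(r)^{-2}r^{1-N}\,dr.
\]
By \eqref{slow}, $I(\rho)$ is comparable to $(1-\rho)h(\rho)^{-2}$ for $\rho\ge\frac12$. Exhausting $\Gw$ by concentric balls, we see that \eqref{A} holds and that the mean value of $G_V(\cdot,y)$ on the sphere $|x|=\rho$ equals
\begin{equation}\label{mean}
c_N\,h(\rho)\,h(|y|)\,I(\max\{\rho,|y|\}).
\end{equation}
Take $\zeta_0$ radial and supported in $\{|x|<\frac12\}$. Then, for $|x|\ge\frac12$, $\Phi$ is a constant multiple of $hI$, and so is comparable to $\delta/h$.

Put $a:=\sum\alpha_k/\gamma_k$ and $\phi:=\sum\phi_k$. Both functions are locally bounded. By \eqref{gk}, \eqref{props} and \eqref{cost},
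\[
\int_\Gw(ag(H)+\phi)\,\Phi\,dx\le C\sum_k\frac1{h_k}\int_\Gw(2^{-k}\alpha_k+\phi_k)\,\delta\,dx\le C'\sum_k2^{-k}<\infty.
\]
Write $H=\KK[\nu]$ with $\nu\ge0$, and consider the couples
\[
\lmu:=(-\phi,0)\ \le\ \mu:=(-\phi,\nu)\ \le\ \umu:=(ag(H),\nu).
\]
For $f=ag$ the couple $\lmu$ is good by Remark \ref{diffuse}. The couple $\umu$ is good because $H$ is a solution for it.

\medskip
\noindent\textbf{Step III.} We show that $\mu$ is not good. Suppose that $u$ is a solution for $(ag,\mu)$. By \eqref{apriori}, $-\GG[\phi]\le u\le H$. Thus $u$ is locally bounded and belongs to $W^{2,p}_{\rm loc}(\Gw)$ for every $p<\infty$. On $\Sigma_k$ we have $V=0$, $u\le2t_k$ and
\[
\Delta u=\phi_k+\alpha_kg(u)/\gamma_k\ge\phi_k+\alpha_k\chi_{[u\le s_k']}\quad\text{a.e. on }[u>s_k].
\]
By Lemma \ref{barrier}, $u\le s_k\le\theta t_k$ on $\rho_kF_k$. On this set $H-u\ge(1-\theta)t_k/2$, while $H-u\ge0$ everywhere. By \eqref{props}, the mean value of $(H-u)/h$ on $|x|=\rho_k$ is at least $(1-\theta)/4$.

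On the other hand $H-u\le\GG[\psi]$, where $\psi:=\phi+a|g(u)|\in\LP$ vanishes for $|x|\le\frac12$. By \eqref{mean}, the same mean value is at most
\[
c_N\int_\Gw h(|y|)\,I(\max\{\rho_k,|y|\})\,\psi(y)\,dy.
\]
This tends to $0$ as $k\to\infty$ by dominated convergence, a contradiction.
\end{proof}

\begin{remark}
Condition \eqref{adm} on the approximations is sharp in the same sense. Let $g$ satisfy (i), and let $g_n\to g$ locally uniformly, with $g_n$ bounded and continuous and $tg_n(t)\ge0$. Suppose that for some $\theta\in(0,1)$ no bound $|g_n(\kappa t)|\le C|g(t)|$, $0\le\kappa\le\theta$, holds for all large $n$. Up to symmetry, there are $n_k\uparrow\infty$ and $0<s_k\le\theta t_k$ with $g_{n_k}(s_k)>2^kg(t_k)$.

Carry out the first construction with $g_{n_k}$ in place of $g$ in the first inequality of \eqref{gk}. Now $\mu=(-\phi,\nu)$ is good for $ag$, by (ii). Put $f_n=a\chi_{[|x|\le r_n']}g_n$ and let $u_n$ be a solution for $(f_n,\mu)$. As in Step III, $u_{n_k}\le\theta h$ on $|x|=\rho_k$. Since $(u_{n_k})_+$ is $L_V$ subharmonic, the same holds for $|x|\le\rho_k$. By Lemma \ref{inv}, every limit point of $\{u_{n_k}\}$ has boundary data at most $\theta\nu$. So the conclusion of Theorem \ref{T2}(a) fails.
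\end{remark}

\appendix
\section{A barrier lemma}

The lemma below was used in Section 5. Its point is that the bound on $\alpha$ in \eqref{cost} depends neither on $\eta$ nor on the length of the interval $[s,s']$.

\begin{lemma}\label{barrier}
Let $0<s<s'<T$, $\eta>0$ and $\frac12<r<1$. Let $F\subset U\subset S$, with $F$ compact and non-empty and $U$ open. There exist radii $r<\rho<r'<1$ and bounded Borel functions $\alpha,\phi\ge0$, vanishing outside $\{r<|x|<r',\ x/|x|\in U\}$, such that
\begin{equation}\label{cost}
\int_\Gw\alpha\,\delta\,dx\le C_NT|U|,\qquad\int_\Gw\phi\,\delta\,dx\le\eta,
\end{equation}
and the following holds. Let $u$ be of class $W^{2,p}$, $p>N$, near $\Sigma:=\{r\le|x|\le r'\}$. If
\[
u\le T\ \text{ on }\Sigma,\qquad\Delta u\ge\phi+\alpha\chi_{[u\le s']}\ \text{ a.e. on }\Sigma\cap[u>s],
\]
then $u\le s$ on $\rho F$.
\end{lemma}

\begin{proof}
\textbf{Step I.} Put $\eps:=(s'-s)/(2T)$ and $q:=1-\eps/2$. Let $\beta$ be the harmonic function in $r<|x|<1$ equal to $1$ on $|x|=r$ and to $0$ on $S$.

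We construct non-empty compact sets $F_j$, open sets $U_j$ and numbers $d_j>0$, $j\ge0$, such that $F_0=F$, $U_0=U$ and
\[
F_j\subset U_j\subset U,\qquad|U_j|\le q^j|U|,\qquad d_{j+1}<d_j/4.
\]
With $\rho_j:=1-d_j$ and $A_j:=\{x:\operatorname{dist}(x,\rho_jF_j)\le d_j/2\}$, we require for every $x\in A_j$ that
\begin{gather}
|x|>r,\quad x/|x|\in U_j,\quad\beta(x)\le\eps,\quad\Pi[\chi_{U_j}](x)\ge1-\eps/4,\label{c1}\\
\Pi[\chi_{F_{j+1}}](x/\rho_{j+1})>1-\eps.\label{c2}
\end{gather}

Since $F_j$ is a compact subset of $U_j$, \eqref{c1} holds as soon as $d_j$ is small. Suppose that $F_j,U_j,d_j$ have been chosen. Split $U_j$ into finitely many Borel pieces of small diameter. In each piece take a compact subset occupying the proportion $1-3\eps/4$ of its measure, and let $F_{j+1}$ be their union. If the pieces are small enough, $\Pi[\chi_{F_{j+1}}]$ is uniformly close to $(1-3\eps/4)\Pi[\chi_{U_j}]$ on the compact set $A_j$, and hence exceeds $1-\eps$ there.

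As $|F_{j+1}|<q|U_j|$, there is an open set $U_{j+1}$ with $F_{j+1}\subset U_{j+1}\subset U_j$ and $|U_{j+1}|\le q|U_j|$. Finally choose $d_{j+1}<d_j/4$ so small that \eqref{c2} holds and that \eqref{c1} holds for $j+1$.

The set $A_j$ lies in $\{d_j/2\le\delta\le3d_j/2,\ x/|x|\in U_j\}$. Therefore $\int_{A_j}\delta\,dx\le C_Nd_j^2q^j|U|$. Define
\[
\alpha:=8N(s'-s)\sum_{j<n}d_j^{-2}\chi_{A_j},\qquad\phi:=8NT\,d_n^{-2}\chi_{A_n},
\]
where $n$ is so large that $\int\phi\,\delta\,dx\le\eta$. Since $(s'-s)\sum_{j\ge0}q^j=4T$, \eqref{cost} holds. Set $\rho:=\rho_0$ and $r':=1-d_n/4$.

\medskip
\noindent\textbf{Step II.} Let $u$ be as in the statement. We use the following elementary fact. Let $B\subset\Sigma$ be a closed ball with centre $x$ and radius $d/2$, and let $m>0$. Then
\begin{equation}\label{core}
\left.\begin{aligned}
&u\le s+m\ \text{ on }B,\\
&\Delta u\ge8Nm/d^2\ \text{ a.e. on }B\cap[u>s]
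\end{aligned}\right\}\ \Longrightarrow\ u(x)\le s.
\end{equation}
Indeed, let $w(y):=s+4m|y-x|^2/d^2$. Then $u\le w$ on $\partial B$, and $u-w$ is subharmonic where it is positive. So $u\le w$ in $B$.

We prove that $u\le s$ on $\rho_jF_j$ by downward induction on $j$. For $j=n$ this follows from \eqref{core} with $m=T$ and the definition of $\phi$.

Assume it for $j+1$. The function $(u-s)_+$ is continuous in $\Sigma$, subharmonic in its interior, at most $T$, and zero on $\rho_{j+1}F_{j+1}$. By the maximum principle in the shell $r<|x|<\rho_{j+1}$,
\[
(u-s)_+(x)\le T\beta(x)+T\big(1-\Pi[\chi_{F_{j+1}}](x/\rho_{j+1})\big).
\]
This shell contains $A_j$. By \eqref{c1} and \eqref{c2}, $u\le s+2T\eps=s'$ on $A_j$. Hence $\Delta u\ge\alpha$ a.e.\ on $A_j\cap[u>s]$, and \eqref{core} with $m=s'-s$ gives $u\le s$ on $\rho_jF_j$. The case $j=0$ is the assertion of the lemma.
\end{proof}

\end{document}
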